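\documentclass{amsart}

\usepackage{amssymb}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\BT}{\mathcal{BT}}
\newcommand{\TT}{\mathcal{TT}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\fol}{\rightsquigarrow}

\begin{document}

\title[The minuscule Cameron--Fon-Der-Flaass theorem]{An elementary proof of the minuscule Cameron--Fon-Der-Flaass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a minuscule poset and let $\bfc$ be a chain with $c>0$ elements. O.~Pechenik (2021) proved that the cardinality of every rowmotion orbit of $M \times \bfc$ shares a prime factor with $\rank(M)+c+1$. His proof draws on $K$-theoretic jeu de taquin and, in the exceptional types, on computer enumeration.

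We give a short proof directly from the definition of rowmotion, with no tableaux and no machine calculation. Every minuscule poset arises from a pair of chains by repeatedly passing from a poset of width at most two to its lattice of ideals. One induction along this construction supplies the required periodicity in all types.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finite poset $X$, write $J(X)$ for its lattice of (order) ideals. \newword{Rowmotion} is the permutation $\psi$ of $J(X)$ that takes $I$ to the ideal whose maximal elements are the minimal elements of $X \setminus I$. Its study goes back to \cite{Duchet, Brouwer.Schrijver}. Let $\bfa,\bfb,\bfc$ denote chains with $a,b,c$ elements. In 1995, P.~Cameron and D.~Fon-Der-Flaass \cite{Cameron.Fonderflaass} conjectured that $a+b+c-1$, whenever it is prime, divides the cardinality of each $\psi$-orbit of $J(\bfa \times \bfb \times \bfc)$.

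Let $P$ be a graded poset, so that all its maximal chains have the same number $\rank(P)$ of cover relations. Following \cite{Pechenik:minuscule}, $P$ has \newword{NRP (`not relatively prime') rowmotion} if
\[
\gcd\big(k,\ \rank(P)+c+1\big)>1
\]
whenever $c>0$ and $k$ is the cardinality of a $\psi$-orbit of $J(P \times \bfc)$. R.~Patrias and O.~Pechenik \cite{Patrias.Pechenik} settled the conjecture by showing that $\bfa \times \bfb$ has this property. Pechenik then extended their result as follows.

\begin{theorem}[{\cite[Theorem~1.2]{Pechenik:minuscule}}]\label{thm:main}
Every minuscule poset has NRP rowmotion.
\end{theorem}

The proof in \cite{Pechenik:minuscule}, which is the only earlier one we know, first converts rowmotion to $K$-promotion of increasing tableaux \cite{Dilks.Pechenik.Striker, Dilks.Striker.Vorland} and then treats the families of minuscule posets by different methods. Rectangles need the frame theorem of \cite{Pechenik:frames}, which rests on the $K$-theoretic jeu de taquin of \cite{Thomas.Yong:K}. Shifted staircases are handled with further results from \cite{Clifford.Thomas.Yong, Buch.Samuel}. The exceptional posets rely on the computer calculations of \cite{Mandel.Pechenik}, which in type $E_7$ involve $624493$ tableaux.

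Here we prove Theorem~\ref{thm:main}, including the case of rectangles, assuming only the list of minuscule posets. The new idea is to track maximal chains instead of tableaux. A rowmotion orbit of $M \times \bfc$ produces a sequence of maximal chains of $M$, each related to the next by a simple local condition. If $M=J(Q)$, these chains are linear extensions of $Q$, and each linear extension singles out a maximal chain of $Q$. When $Q$ has width at most two, the new chains satisfy the same local condition (Lemma~\ref{lem:width}). So we may descend until only two disjoint chains remain, where there is nothing to prove.

Two steps of our argument are adapted from the earlier proofs. Obtaining periodicity by applying a duality twice is from \cite{Pechenik:frames}. Using coprimality to turn a periodic feature into a constant one, and then propagating this along unique covers, is from \cite{Patrias.Pechenik, Pechenik:minuscule}. Our periodicity statement (Theorem~\ref{thm:periodic}) corresponds to only a part of the doubletree theorem \cite[Theorem~4.1]{Pechenik:minuscule}, but that part suffices. The proof is not entirely type-uniform: the classification enters in Section~\ref{sec:minuscule}, and again in a brief inspection of diagrams at the very end.

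{\bf The plan of the paper is this.} Section~\ref{sec:minuscule} describes the minuscule posets. Section~\ref{sec:general} contains two lemmas on general posets, one about rowmotion and one about maximal chains. In Section~\ref{sec:proof}, we specialize to minuscule posets and prove Theorem~\ref{thm:main}.

\section{Minuscule posets}\label{sec:minuscule}

All posets are finite. We write $x \lessdot y$ if $y$ covers $x$, and then call $x$ a \newword{lower cover} of $y$ and $y$ an \newword{upper cover} of $x$. The \newword{width} of a poset is the largest size of an antichain. In a graded poset, minimal elements have rank $0$.

By R.~Proctor's classification \cite{Proctor:minuscule} (see also \cite[\S 2]{Pechenik:minuscule}), the \newword{minuscule posets} are
\begin{itemize}
\item the \newword{rectangles} $\bfa \times \bfb$;
\item the \newword{shifted staircases} $S_n=\{(i,j) : 1 \leq i \leq j \leq n\}$, ordered entrywise;
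\item the \newword{propellers} $J^s(\mathbf{2} \times \mathbf{2})$, each of which has exactly one pair of incomparable elements;
\item the \newword{Cayley--Moufang poset} $J^2(\mathbf{3} \times \mathbf{2})$; and
\item the \newword{Freudenthal poset} $J^3(\mathbf{3} \times \mathbf{2})$.
\end{itemize}
All are graded. The last two are drawn in Figure~\ref{fig:exceptional}.

\begin{figure}[ht]
\centering
\ytableausetup{boxsize=1.35em}
\begin{ytableau}
{} & {} & {} & {} & x \\
\none & \none & *(lightgray) & *(lightgray) & y \\
\none & \none & \none & *(lightgray) & z & x' \\
\none & \none & \none & *(lightgray) & *(lightgray) & {} & {} & {}
\end{ytableau}
\qquad\qquad
\begin{ytableau}
{} & {} & {} & {} & {} & x \\
\none & \none & \none & {} & {} & y \\
\none & \none & \none & \none & {} & z & e \\
\none & \none & \none & \none & {} & f & z' & y' & x' \\
\none & \none & \none & \none & {} & {} & {} & {} & {} \\
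\none & \none & \none & \none & \none & \none & \none & {} & {} \\
\none & \none & \none & \none & \none & \none & \none & \none & {} \\
\none & \none & \none & \none & \none & \none & \none & \none & {} \\
\none & \none & \none & \none & \none & \none & \none & \none & {}
\end{ytableau}
\caption{The Cayley--Moufang poset (left, rank $10$) and the Freudenthal poset (right, rank $16$). A box is covered by the boxes immediately to its right and immediately beneath it. The letters are used in Section~\ref{sec:mainproof}.}
\label{fig:exceptional}
\end{figure}

Define \newword{towers} recursively: a disjoint union $\bfa \sqcup \bfb$ of two possibly empty chains is a tower, and if $Q$ is a tower of width at most two, then $J(Q)$ is a tower.

\emph{Every minuscule poset is a tower.} Indeed, the rectangles are the posets $J(\bfa \sqcup \bfb)$, and $S_{n+1} \cong J(\mathbf{n} \times \mathbf{2})$. So we need only see that $\mathbf{n} \times \mathbf{2}$, the propellers, $J(\mathbf{3} \times \mathbf{2}) \cong S_4$, and the Cayley--Moufang poset are each a union of two chains. For the first two this is clear. For $S_4$, take $\{(2,2),(2,3),(3,3)\}$ and its complement. For the last, take the shaded and the unshaded boxes of Figure~\ref{fig:exceptional}.

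The construction of a tower equips it with an order-reversing involution $x \mapsto x^*$. On $\bfa \sqcup \bfb$, it reverses each of the two chains. On $J(Q)$, it is given by
\[
y^* = Q \setminus \{x^* : x \in y\}.
\]

A \newword{stem} of a poset $P$ is an ideal $y_0 < \dots < y_r$ that is a chain. As in \cite{Proctor:Dynkin, Pechenik:minuscule}, the \newword{bottom tree} $\BT(P)$ is the union of all stems, and the \newword{top tree} $\TT(P)$ is the union of all filters that are chains. In a tower, $*$ exchanges these two sets.

\section{Rowmotion and maximal chains}\label{sec:general}

This section collects the facts that hold beyond the minuscule setting.

\subsection{Rowmotion}
We regard a $\psi$-orbit of $J(X)$ as a periodic sequence $(I_n)_{n \in \mathbb{Z}}$ with $I_{n+1}=\psi(I_n)$. Two properties follow from the definition; the second is the toggle description of \cite{Cameron.Fonderflaass}.
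\begin{itemize}
\item[(R1)] If $p<p'$ and $p' \in I_{n+1}$, then $p \in I_n$.
\item[(R2)] An element $p$ lies in exactly one of $I_n$ and $I_{n+1}$ if and only if all its lower covers lie in $I_n$ and none of its upper covers lies in $I_{n+1}$.
\end{itemize}
To check them, let $G=\min(X \setminus I_n)=\max(I_{n+1})$. In (R1), $p$ is strictly below an element of $G$, so it lies in $I_n$. If $p \notin I_n$, each side of (R2) is equivalent to $p \in G$. If $p \in I_n$, then $p \notin G$, and each side is equivalent to $p \notin I_{n+1}$.

The next construction is in essence rowvacuation (see \cite{Hopkins.Joseph}) combined with duality.

\begin{lemma}\label{lem:mirror}
Let $X$ be a graded poset with an order-reversing involution $*$. If $(I_n)$ is a $\psi$-orbit, then so is the sequence
\[
I'_n = \{ p \in X : p^* \notin I_{n+1+\rank(p^*)} \}.
\]
Moreover, $I''_n = I_{n+\rank(X)+2}$.
\end{lemma}
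\begin{proof}
Fix $p$ and $n$, and put $m=n+1+\rank(p^*)$. For $w \lessdot p$ and for $y \gtrdot p$, we have
\begin{align*}
p \in I'_n &\iff p^* \notin I_m, & p \in I'_{n+1} &\iff p^* \notin I_{m+1},\\
w \in I'_n &\iff w^* \notin I_{m+1}, & y \in I'_{n+1} &\iff y^* \notin I_m.
\end{align*}
The left column and (R1) show that $I'_n$ is an ideal. The four equivalences together turn (R2) for $I_m,I_{m+1}$ at $p^*$ into (R2) for $I'_n,I'_{n+1}$ at $p$. But (R2) determines the second set from the first, working from the top of $X$ downward. Hence $I'_{n+1}=\psi(I'_n)$. The last claim holds because $\rank(p)+\rank(p^*)=\rank(X)$.
\end{proof}

When $X=P \times \bfc$, we record $I_n$ by the weakly order-reversing \newword{height} function
\[
h_n \colon P \to \{0,\dots,c\}, \qquad h_n(x) = |I_n \cap (\{x\} \times \bfc)|.
\]
Say $x$ is \newword{blocked} at time $n$ if $h_n(x)=c$, or if $h_n(x)=h_n(w)$ for some $w \lessdot x$. This says exactly that $\{x\} \times \bfc$ contains no minimal element of $X \setminus I_n$. With the convention $\max \emptyset = 0$, we then have
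\begin{equation}\label{eq:height}
h_{n+1}(x)=
\begin{cases}
h_n(x)+1, & \text{if $x$ is not blocked at time $n$;}\\
\max \{ h_{n+1}(y) : y \gtrdot x\}, & \text{if $x$ is blocked at time $n$.}
\end{cases}
\end{equation}
Indeed, in the first case $(x,h_n(x)+1)$ is maximal in $I_{n+1}$, and in the second case no element of $\{x\} \times \bfc$ is. (Compare the description of rowmotion by whirling in \cite{Plante.Roby}.)

\subsection{Maximal chains}
Let $C$ and $D$ be maximal chains of a poset. Say $D$ \newword{follows} $C$, written $C \fol D$, if whenever
\[
z \lessdot p \lessdot z' \quad \text{with} \quad z,p \in D \quad \text{and} \quad p,z' \in C,
\]
the only element strictly between $z$ and $z'$ is $p$.

We write a linear extension of a nonempty poset $Q$ as a word $u=u_1 \cdots u_N$, and identify it with the maximal chain of $J(Q)$ formed by the ideals $u[i]=\{u_1,\dots,u_i\}$. Suppose $u[i]=v[i]$ for some $0<i<N$. Then the ideals $v[i-1] \subset u[i+1]$ differ by the two elements $v_i$ and $u_{i+1}$, and there are two ideals strictly between them unless $v_i<u_{i+1}$. Thus $u \fol v$ means that
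\begin{equation}\label{eq:follow}
u[i]=v[i] \ \Longrightarrow\ v_i<u_{i+1} \qquad (0<i<N).
\end{equation}

The \newword{promotion chain} $\gamma(u)$, due to M.-P.~Sch\"utzenberger (see \cite{Stanley}), is the maximal chain $g_0 \lessdot \dots \lessdot g_t$ of $Q$ in which $g_0=u_1$ and $g_{j+1}$ is the first letter of $u$ greater than $g_j$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:width}
Let $u \fol v$ be linear extensions of a poset $Q$ of width at most two, and let $\gamma(u)$ be $g_0 \lessdot \dots \lessdot g_t$. Let $A_j$ be the set of letters preceding $g_{j+1}$ in $u$, with $A_t=Q$. Let $B_j$ be the set of letters of $v$ up to and including $g_j$. Then
\begin{itemize}
\item[(a)] $A_j \subseteq B_j$ for $0 \leq j \leq t$, and
\item[(b)] $\gamma(u) \fol \gamma(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We induct on $j$, starting from $A_{-1}=B_{-1}=\emptyset$. By the width hypothesis, the elements incomparable to $g_j$ form a chain. Hence the ideals having $g_j$ as a maximal element are totally ordered by inclusion. Both $A_j$ and $B_j$ are such ideals, so it is enough to rule out that $i=|B_j|$ is less than $|A_j|$.

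Suppose it is. By induction $A_{j-1} \subseteq B_{j-1} \subsetneq B_j$, so $|A_{j-1}|<i<|A_j|$. Therefore $g_j \in u[i]$ and $u[i+1] \subseteq A_j$. In particular, $g_j$ is maximal in $u[i]$. As $u[i]$ and $B_j=v[i]$ have the same size, they are equal. Now \eqref{eq:follow} gives $g_j=v_i<u_{i+1} \in A_j$, contradicting the maximality of $g_j$ in $A_j$.

(b) Suppose $z \lessdot g_j$ both lie on $\gamma(v)$, and $z<w<g_{j+1}$. Then $w \in A_j \subseteq B_j$, so $w$ appears in $v$ no later than $g_j$. But $g_j$ is the first letter of $v$ greater than $z$. Hence $w=g_j$.
\end{proof}

\section{Minuscule rowmotion}\label{sec:proof}

In this section, we iterate Lemma~\ref{lem:width}, deduce a periodicity property of rowmotion, and prove Theorem~\ref{thm:main}. The first step shows that, for a sequence of chains following one another in a tower, the way they begin controls the way they end. For rectangles, it is a form of the classical fact that successive jeu de taquin paths do not cross.

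\begin{proposition}\label{prop:chains}
Let $y_0<\dots<y_r$ be a stem of a tower $P$, and let $C_0 \fol \cdots \fol C_r$ be maximal chains of $P$. If $y_{r-m} \in C_m$ for all $m$, then $y_m^* \in C_m$ for all $m$.
\end{proposition}
\begin{proof}
We induct on the construction of $P$. If $P=\bfa \sqcup \bfb$, then every $C_m$ is the component containing the stem, and $*$ preserves that component.

Now let $P=J(Q)$. Then $y_0=\emptyset$ and $y_0^*=Q \in C_0$, so we may assume $r>0$. The ideals contained in $y_r$ form a chain, so $y_r$ is itself a stem $x_0<\dots<x_{r-1}$ of $Q$, and
\[
y_m=\{x_0,\dots,x_{m-1}\}, \qquad y_m^*=Q \setminus \{x_0^*,\dots,x_{m-1}^*\}.
\]
View each $C_m$ as a linear extension of $Q$. For $m<r$, it begins with $x_0 \cdots x_{r-1-m}$, so $x_{r-1-m} \in \gamma(C_m)$. By Lemma~\ref{lem:width}(b), we have $\gamma(C_0) \fol \cdots \fol \gamma(C_{r-1})$. The proposition for $Q$ therefore gives $x_m^* \in \gamma(C_m)$ for all $m<r$.

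Suppose we know $y_m^* \in C_m$ for some $m<r$; that is, $C_m$ ends with the letters $x_{m-1}^* \cdots x_0^*$. These letters are precisely the elements greater than $x_m^*$. Apply Lemma~\ref{lem:width}(a) to $C_m \fol C_{m+1}$, choosing $j$ so that $g_j=x_m^*$. Here $A_j=y_m^*$. The set $B_j$ contains $A_j$ and nothing greater than $x_m^*$, so $B_j=y_m^*$ as well. Removing the last letter $x_m^*$ from this prefix of $C_{m+1}$ shows $y_{m+1}^* \in C_{m+1}$. Starting from $m=0$, we obtain the claim for all $m$.
\end{proof}

For the rest of the paper, $M$ is a minuscule poset of rank $\rho$, the integer $c$ is positive, and $q=\rho+c+1$.

\begin{theorem}\label{thm:periodic}
Let $(I_n)$ be a $\psi$-orbit of $J(M \times \bfc)$, and let $x \in \BT(M)$ have rank $r$. If $h_n(x)=c$, then
\[
h_{n+1+\rho-r}(x^*)=0 \qquad \text{and} \qquad h_{n+q}(x)=c.
\]
\end{theorem}

The chains in the proof play the role of the flow paths of \cite{Dilks.Pechenik.Striker}, except that they do not branch: we break each tie so as to avoid the preceding chain.

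\begin{proof}
For the first claim, reindex so that $n=r$. Let $y_0<\dots<y_r=x$ be the stem ending at $x$. Repeated use of (R1) gives $h_i(y_i)=c$ for $0 \leq i \leq r$, and so
\begin{equation}\label{eq:start}
h_i(y_j)=c \qquad (0 \leq j \leq i \leq r).
\end{equation}

For $m=0,\dots,r$ in turn, we build a maximal chain $C_m = \{p_{m,0} \lessdot \dots \lessdot p_{m,\rho}\}$ of $M$ such that each $p_{m,j}$ is blocked at time $m+j$ and
\begin{equation}\label{eq:level}
h_{m+j}(p_{m,j-1})=h_{m+j}(p_{m,j}) \qquad (1 \leq j \leq \rho).
\end{equation}
For $j \leq r-m$, take $p_{m,j}=y_j$; both requirements hold by \eqref{eq:start}. For $j>r-m$, take $p_{m,j}$ to be an upper cover of $p_{m,j-1}$ that maximizes $h_{m+j}$. If $m>0$ and some maximizer lies off $C_{m-1}$, choose such a one. Since $p_{m,j-1}$ is blocked at time $m+j-1$, the rule \eqref{eq:height} gives \eqref{eq:level}, which in turn shows that $p_{m,j}$ is blocked at time $m+j$.

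We claim $C_{m-1} \fol C_m$. If not, there are $p=p_{m,j}=p_{m-1,j}$ and $w \neq p$ with
\[
p_{m,j-1}<w<p_{m-1,j+1}.
\]
Then $w$ has rank $j$, so it covers $p_{m,j-1}$ and lies off $C_{m-1}$. Moreover, $p_{m-1,j+1}$ is above two elements of equal rank, so it is not in the stem, whence $j>r-m$. By \eqref{eq:level} for $C_{m-1}$,
\[
h_{m+j}(w) \geq h_{m+j}(p_{m-1,j+1}) = h_{m+j}(p).
\]
Thus $w$ was a maximizer off $C_{m-1}$, contrary to the choice of $p_{m,j}$.

Proposition~\ref{prop:chains} now gives $y_m^* \in C_m$ for all $m$. The maximum $y_0^*=p_{0,\rho}$ of $M$ is blocked at time $\rho$, so $h_{\rho+1}(y_0^*)=0$. For $m>0$, the only upper cover of $y_m^*=p_{m,\rho-m}$ is $y_{m-1}^*$, so \eqref{eq:level} with $j=\rho-m+1$ reads $h_{\rho+1}(y_m^*)=h_{\rho+1}(y_{m-1}^*)$. Hence $h_{\rho+1}(x^*)=0$, which is the first claim.

For the second claim, give $M \times \bfc$ the involution $(y,\ell)^*=(y^*,c+1-\ell)$. This poset has rank $q-2$, and $(x,c)^*=(x^*,1)$ has rank $\rho-r$. In the notation of Lemma~\ref{lem:mirror}, we have just proved for every orbit and every $n$ that $(x,c) \in I_n$ implies $(x,c) \in I'_n$. Applying this to the orbit $(I'_n)$ yields $(x,c) \in I''_n=I_{n+q}$.
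\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Suppose that $(I_n)$ is a $\psi$-orbit of $J(M \times \bfc)$ whose cardinality $k$ is relatively prime to $q$. Call $w \in M$ \newword{full} if $h_n(w)=c$ for all $n$, and \newword{empty} if $h_n(w)=0$ for all $n$. Since $c>0$, no element is both.

First, \emph{every element of $\BT(M)$ is full and every element of $\TT(M)$ is empty.} Let $w \in \BT(M)$, and assume by induction that its lower cover, if any, is full. Then $w$ is blocked only when its height is $c$. By \eqref{eq:height}, its height therefore rises until $h_n(w)=c$ for some $n$. Theorem~\ref{thm:periodic} gives $h_{n+iq}(w)=c$ for all $i \geq 0$. The times $n+iq$ meet every residue class modulo $k$, so $w$ is full. By the first claim of Theorem~\ref{thm:periodic}, $w^*$ is then empty.

Next, an element of constant height is blocked at all times, by \eqref{eq:height}. So \eqref{eq:height} and the definition of being blocked give, respectively:
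\begin{itemize}
\item[(F)] at each time, a full element has an upper cover of height $c$;
\item[(E)] at each time, an empty element has a lower cover of height $0$.
\end{itemize}
In particular, if a full element has a unique upper cover, that cover is full, and if an empty element has a unique lower cover, that cover is empty.

If $M$ is a rectangle, a shifted staircase, or a propeller, then some element lies in both $\BT(M)$ and $\TT(M)$: take $(1,b) \in \bfa \times \bfb$, or $(1,n) \in S_n$, or either of the two incomparable elements of the propeller. This element is both full and empty, a contradiction.

For the two exceptional posets, use the labels of Figure~\ref{fig:exceptional}. In each, $x \in \BT(M)$ is full and $x' \in \TT(M)$ is empty. Passing to unique upper covers, $y$ and then $z$ are full. In the Cayley--Moufang poset, $z$ is the unique lower cover of $x'$, so it is also empty, a contradiction.

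In the Freudenthal poset, passing to unique lower covers shows that $y'$ and then $z'$ are empty. The only lower cover of $e$ is $z$ and its only upper cover is $z'$, so by \eqref{eq:height} the height of $e$ cycles through $0,1,\dots,c$. Thus $c+1$ divides $k$. Choose $n$ with $h_n(e)=1$. The lower covers of $z'$ are $e$ and $f$, so (E) gives $h_n(f)=0$. The upper covers of $z$ are also $e$ and $f$, so (F) gives $c=1$. But then $k$ and $q=16+1+1$ are both even, a final contradiction. \qed

\begin{thebibliography}{CFDF95}

\bibitem[BS74]{Brouwer.Schrijver}
A.~E. Brouwer and A.~Schrijver, \emph{On the period of an operator, defined on antichains}, Math. Centrum report ZW 24/74, Amsterdam, 1974.

\bibitem[BS16]{Buch.Samuel}
A.~S. Buch and M.~J. Samuel, \emph{$K$-theory of minuscule varieties}, J. Reine Angew. Math. \textbf{719} (2016), 133--171.

\bibitem[CFDF95]{Cameron.Fonderflaass}
P.~J. Cameron and D.~G. Fon-Der-Flaass, \emph{Orbits of antichains revisited}, European J. Combin. \textbf{16} (1995), 545--554.

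\bibitem[CTY14]{Clifford.Thomas.Yong}
E.~Clifford, H.~Thomas, and A.~Yong, \emph{$K$-theoretic Schubert calculus for $\mathrm{OG}(n,2n+1)$ and jeu de taquin for shifted increasing tableaux}, J. Reine Angew. Math. \textbf{690} (2014), 51--63.

\bibitem[DPS17]{Dilks.Pechenik.Striker}
K.~Dilks, O.~Pechenik, and J.~Striker, \emph{Resonance in orbits of plane partitions and increasing tableaux}, J. Combin. Theory Ser. A \textbf{148} (2017), 244--274.

\bibitem[DSV19]{Dilks.Striker.Vorland}
K.~Dilks, J.~Striker, and C.~Vorland, \emph{Rowmotion and increasing labeling promotion}, J. Combin. Theory Ser. A \textbf{164} (2019), 72--108.

\bibitem[Duc74]{Duchet}
P.~Duchet, \emph{Sur les hypergraphes invariants}, Discrete Math. \textbf{8} (1974), 269--280.

\bibitem[HJ22]{Hopkins.Joseph}
S.~Hopkins and M.~Joseph, \emph{The birational Lalanne--Kreweras involution}, Algebr. Comb. \textbf{5} (2022), 227--265.

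\bibitem[MP18]{Mandel.Pechenik}
H.~Mandel and O.~Pechenik, \emph{Orbits of plane partitions of exceptional Lie type}, European J. Combin. \textbf{74} (2018), 90--109.

\bibitem[PP20]{Patrias.Pechenik}
R.~Patrias and O.~Pechenik, \emph{Dynamics of plane partitions: Proof of the Cameron--Fon-Der-Flaass conjecture}, Forum Math. Sigma \textbf{8} (2020), e62.

\bibitem[Pec17]{Pechenik:frames}
O.~Pechenik, \emph{Promotion of increasing tableaux: Frames and homomesies}, Electron. J. Combin. \textbf{24} (2017), Paper 3.50.

\bibitem[Pec21]{Pechenik:minuscule}
O.~Pechenik, \emph{Minuscule analogues of the plane partition periodicity conjecture of Cameron and Fon-Der-Flaass}, 2021, arXiv:2107.02679.

\bibitem[PR24]{Plante.Roby}
M.~Plante and T.~Roby, \emph{Rowmotion on the chain of V's poset and whirling dynamics}, preprint, 2024.

\bibitem[Pro84]{Proctor:minuscule}
R.~A. Proctor, \emph{Bruhat lattices, plane partition generating functions, and minuscule representations}, European J. Combin. \textbf{5} (1984), 331--350.

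\bibitem[Pro99]{Proctor:Dynkin}
R.~A. Proctor, \emph{Dynkin diagram classification of $\lambda$-minuscule Bruhat lattices and of $d$-complete posets}, J. Algebraic Combin. \textbf{9} (1999), 61--94.

\bibitem[Sta09]{Stanley}
R.~P. Stanley, \emph{Promotion and evacuation}, Electron. J. Combin. \textbf{16} (2009), no.~2, Paper R9.

\bibitem[TY09]{Thomas.Yong:K}
H.~Thomas and A.~Yong, \emph{A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus}, Algebra Number Theory \textbf{3} (2009), 121--148.

\end{thebibliography}

\end{document}
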